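\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A bounded martingale for Bessel-Brownian diffusions\\ hitting half-spaces
\footnotetext{2020 MS Classification: Primary 60J65; Secondary 60J60.
{\it Key words and phrases}: Bessel processes, hitting distributions, half-spaces,
Poisson kernel, relativistic process, Sommerfeld's solution.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Byczkowski, Ma{\l}ecki and Ryznar on the time and place at which a Bessel-Brownian diffusion in $\R^{n+1}$ first hits a half-space of codimension one. The proof covers all indices $0<\alpha<2$, all starting points and all dimensions. One application of It\^o's formula identifies the joint Laplace transform as a truncated integral of an elementary function, and the gamma integral inverts it. As a consequence we write the joint density as a single series and recover the Poisson kernel of a {\it half-space} for the operator $(I-\Delta)^{\alpha/2}$.
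\end{abstract}

\section{Introduction}

A Brownian motion observed at the zeros of an independent Bessel process is an isotropic stable process. This principle of Molchanov and Ostrovskii \cite{MO}, whose analytic counterpart is the extension method of \cite{CS}, turns exit problems for certain jump processes into hitting problems for diffusions.

The diffusion in question is ${\bf Y}(t)=(R(t),B^n(t))$. Here $R$ is a Bessel process of index $-\alpha/2$, $0<\alpha<2$, reflected at $0$, and $B^n$ is an independent Brownian motion in $\R^n$. Byczkowski, Ma{\l}ecki and Ryznar \cite{BMR} found the joint law of the time $\tau$ and the place at which ${\bf Y}$ first hits the half-space
\begin{equation*}
\{0\}\times[0,\infty)\times\R^{n-1}.
\end{equation*}
Their result is Theorem 4.4 of \cite{BMR} for $n=1$, and Theorems 5.1 and 5.2 for general $n$ (we use the numbering of the arXiv version). Our aim is to prove it in a simpler way. The separate theorem of \cite{BMR} on two half-lines, with its consequences for strips, plays no part in this result and is not treated here.

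The difficulty lies in the case $n=1$. In \cite{BMR} the diffusion is represented, by a random change of time, through two independent squared Bessel processes. One of them is handled by the formula for the integral of a squared Bessel bridge. The other is handled by solving a Feynman-Kac equation in Whittaker functions and inverting a Laplace transform in their parameter, with the help of tables. The two answers are then integrated against each other. We know of no other proof that covers all indices and starting points.

We replace these steps by the identity
\begin{equation*}
E^{z}e^{-\frac{\lambda^2}{2}\tau-\mu B(\tau)}
=\frac{e^{-\mu z_2}}{\Gamma(\alpha/2)}\int_{(\lambda+\mu)(|z|-z_2)/2}^\infty
w^{\alpha/2-1}\exp\Big(-w-\frac{(\lambda^2-\mu^2)z_1^2}{4w}\Big)\,dw,
\end{equation*}
valid for $0<\mu<\lambda$. To prove it, we differentiate the right-hand side twice and stop the resulting bounded martingale. To invert it, we expand an exponential. The only property of $R$ needed for this is the stochastic differential equation that defines it.

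Several ingredients come from earlier work. We arrived at the identity by taking the Laplace transform of the formula in \cite{BMR}, and we use the same parabolic coordinates, but no result of that paper enters the proof. For $\alpha=1$ the right-hand side is a form of Sommerfeld's solution \cite{S} of the problem of diffraction by a half-plane, with imaginary wave number. Short derivations of that solution from a suitable ansatz are due to Lamb \cite{La} and Lippmann \cite{Li}, and our argument is in their spirit. Hitting of half-lines by planar Brownian motion, which is again the case $\alpha=1$, was studied by Iyengar \cite{Iy} and, by Wiener-Hopf methods, by Isozaki \cite{Is}. The Poisson kernel of a half-space for $(I-\Delta)^{\alpha/2}$, which corresponds to $R(0)=0$, was obtained in \cite{BMR0} by contour integration.

Section 2 fixes the notation. Section 3 states the link with relativistic processes, which is needed only for the last corollary and is proved in the Appendix. Section 4 contains the proof of the main theorem in the plane. In Section 5 we pass to higher dimensions.

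\section{Preliminaries}

Throughout the paper $0<\alpha<2$ and $a=\alpha/2$.

\subsection{Special functions}

Modified Bessel functions (see \cite[Ch.~7]{E}) serve only to name the final expressions. We use the series defining $I_{-a}$ and the standard integral for $K_\nu$, in the forms
\begin{align}
\label{I}
\sum_{k=0}^\infty\frac{x^k}{k!\,\Gamma(k+1-a)}&=x^{a/2}I_{-a}(2\sqrt x),\qquad x>0,\\
\label{K}
\int_0^\infty t^{-\nu-1}e^{-\frac{\lambda^2t}{2}-\frac{b^2}{2t}}\,dt
&=2(\lambda/b)^{\nu}K_\nu(\lambda b),\qquad \lambda,b>0.
\end{align}
The elementary case $\nu=-1/2$ of \eqref{K} reads
\begin{equation}
\label{half}
e^{-bs}=s\int_0^\infty \frac{1}{\sqrt{2\pi t}}\,e^{-\frac{s^2t}{2}-\frac{b^2}{2t}}\,dt,\qquad s,b>0.
\end{equation}

\subsection{Bessel processes}

By definition \cite[Ch.~XI]{RY}, $R=\sqrt Z$, where $Z$ is the nonnegative solution of
\begin{equation*}
dZ=2\sqrt Z\,d\beta+2(1-a)\,dt
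\end{equation*}
and $\beta$ is a Brownian motion. Let $B$ be an independent standard Brownian motion in $\R$, and put $Y=(R,B)$. Suppose that $u(z)=v(z_1^2,z_2)$ with $v$ of class $C^2$. It\^o's formula for $v(Z,B)$ shows that $u(Y)$ has drift $\frac12\Delta_au(Y)\,dt$, where
\begin{equation}
\label{gen}
\Delta_au=4z_1^2\,\partial_1^2v+4(1-a)\,\partial_1v+\partial_2^2v
=\partial_1^2u+\frac{1-2a}{z_1}\,\partial_1u+\partial_2^2u.
\end{equation}
The last expression is extended to $z_1=0$ by continuity. For such $u$ the reflection of $R$ therefore needs no separate treatment.

\section{Relativistic stable processes as traces}

The {\it relativistic $\alpha$-stable process} with parameter $m\geq0$ is the L\'evy process $X^m$ in $\R^n$ with
\begin{equation*}
E^0e^{i\langle\xi,X^m(t)\rangle}=\exp\big(mt-t(|\xi|^2+m^{2/\alpha})^{\alpha/2}\big).
\end{equation*}
For $m=0$ it is the isotropic $\alpha$-stable process. Let $F\subset\R^n$ be closed, and let $\eta$ be the first time at which $X^m$ belongs to $F$. The measure $E^{x}[\eta<\infty;\,e^{-m\eta};\,X^m(\eta)\in\cdot\,]$ is the harmonic measure of $F^c$ for the operator $(m^{2/\alpha}I-\Delta)^{\alpha/2}$. Its density is called the {\it $m$-Poisson kernel} of $F^c$.

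\begin{prop}
\label{trace}
Let $\tau_F$ be the first time at which ${\bf Y}$ belongs to $\{0\}\times F$. For $x\notin F$ and Borel $A\subset\R^n$,
\begin{equation*}
E^{x}\big[\eta<\infty;\,e^{-m\eta};\,X^m(\eta)\in A\big]
=E^{(0,x)}\big[\tau_F<\infty;\,e^{-\frac{m^{2/\alpha}}2\tau_F};\,B^n(\tau_F)\in A\big].
\end{equation*}
\end{prop}

Under a cone condition on $F$ this is Proposition 3.1 of \cite{BMR}. In the Appendix we deduce it from the representation of \cite{MO}.

\section{Hitting distribution of a half-line in $\R^2$}

For $z=(z_1,z_2)\in[0,\infty)\times\R$ put
\begin{equation*}
\rho=|z|,\qquad p=\frac{\rho-z_2}{2},\qquad q=\frac{\rho+z_2}{2}.
\end{equation*}
Then $p,q\geq0$ and
\begin{equation}
\label{pq}
p+q=\rho,\qquad q-p=z_2,\qquad 4pq=z_1^2.
\end{equation}
The half-line $\{0\}\times[0,\infty)$ is the set $\{p=0\}$. We write $D_1=\{p>0\}$ for its complement and
\begin{equation*}
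\tau=\inf\{t\geq0:\,Y(t)\notin D_1\}.
\end{equation*}

\begin{lem}
\label{key}
Let $0<\mu<\lambda$, $c=\lambda+\mu$ and $\kappa=\lambda^2-\mu^2$. Define
\begin{equation*}
u(z)=\int_{cp}^\infty g(w,z)\,dw,\qquad
g(w,z)=\frac{w^{a-1}}{\Gamma(a)}\exp\Big(-\mu z_2-w-\frac{\kappa z_1^2}{4w}\Big).
\end{equation*}
Then for every $z\in D_1$,
\begin{equation}
\label{transform}
E^z\big[\tau<\infty;\,e^{-\frac{\lambda^2}{2}\tau-\mu B(\tau)}\big]=u(z).
\end{equation}
\end{lem}

\begin{proof}
In the range of integration $w\geq2\mu p\geq-2\mu z_2$, so that
\begin{equation}
\label{bound}
0\leq g(w,z)\leq w^{a-1}e^{-w/2}/\Gamma(a).
\end{equation}
Hence $u$ is bounded and continuous on $[0,\infty)\times\R$. On the half-line we have $p=z_1=0$, and so $u=e^{-\mu z_2}$ there. Near any point of $D_1$ both $\rho$ and the lower limit $cp$ stay away from zero. Thus $u$ is a smooth function of $(z_1^2,z_2)$ on $D_1$, and we may differentiate under the integral sign.

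We claim that $\Delta_au=\lambda^2u$ on $D_1$. With $\nabla$ and $\Delta_a$ acting in $z$, we have
\begin{gather*}
\nabla g=-\Big(\frac{\kappa z_1}{2w},\,\mu\Big)g,\qquad
\partial_wg=\Big(\frac{a-1}{w}-1+\frac{\kappa z_1^2}{4w^2}\Big)g,\qquad
(\Delta_a-\lambda^2)g=\kappa\,\partial_wg,\\
\nabla p=\frac1\rho\Big(\frac{z_1}{2},\,-p\Big),\qquad
|\nabla p|^2=\frac p\rho,\qquad
\Delta_ap=\frac{1-a}{\rho}.
\end{gather*}
By the third formula, Leibniz's rule leaves only boundary terms:
\begin{equation*}
(\lambda^2-\Delta_a)u=
\Big[\kappa g+cg\,\Delta_ap+2c\,\nabla p\cdot\nabla g+c^2|\nabla p|^2\,\partial_wg\Big]_{w=cp}.
\end{equation*}
At $w=cp$ we have $\kappa z_1^2/(4w)=(\lambda-\mu)q$. The four terms, divided by $cg/\rho$, are therefore
\begin{equation*}
(\lambda-\mu)(p+q),\qquad 1-a,\qquad 2\mu p-2(\lambda-\mu)q,\qquad
a-1-(\lambda+\mu)p+(\lambda-\mu)q.
\end{equation*}
They add up to zero, which proves the claim.

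Let $\tau_k=k\wedge\inf\{t\geq0:\,p(Y(t))\leq1/k\text{ or }|Y(t)|\geq k\}$. By \eqref{gen} and the claim, $e^{-\lambda^2t/2}u(Y(t))$ stopped at $\tau_k$ is a bounded martingale. Consequently
\begin{equation*}
u(z)=E^z\big[e^{-\frac{\lambda^2}{2}\tau_k}u(Y(\tau_k))\big].
\end{equation*}
Since $Y$ is continuous, $\tau_k\uparrow\tau$. The variable in brackets tends to $e^{-\lambda^2\tau/2-\mu B(\tau)}$ if $\tau<\infty$, and to $0$ otherwise. Bounded convergence gives \eqref{transform}.
\end{proof}

We can now prove the main theorem, which is Theorem 4.4 of \cite{BMR}. As is customary, we identify absolutely continuous measures with their densities.

\begin{thm}
\label{main}
Let $z\in D_1$ and $\lambda\geq0$. Then $\tau<\infty$ and $B(\tau)>0$, $P^z$-almost surely. If $z_1>0$, then for $r>0$
\begin{multline}
\label{general}
E^{z}\big[e^{-\frac{\lambda^2}{2}\tau};B(\tau)\in dr\big]
=\frac{(|z|+z_2)^{\alpha/4}(|z|-z_2)^{\alpha/2}}{2^{3\alpha/4}\,\Gamma(\alpha/2)\,r^{\alpha/4}}\\
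\times\int_\lambda^\infty e^{-(|z|+r)s}(s^2-\lambda^2)^{\alpha/4}
I_{-\alpha/2}\Big(\sqrt{2r(|z|+z_2)(s^2-\lambda^2)}\Big)\,ds.
\end{multline}
If $z_1=0$ and $z_2<0$, then for $r>0$
\begin{equation}
\label{axis}
E^{z}\big[e^{-\frac{\lambda^2}{2}\tau};B(\tau)\in dr\big]
=\frac{\sin(\pi\alpha/2)}{\pi}\Big(\frac{-z_2}{r}\Big)^{\alpha/2}\frac{e^{-\lambda(r-z_2)}}{r-z_2}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{bound}, $u(z)\to1$ as $\lambda,\mu\to0$. Hence $\tau<\infty$ almost surely.

Fix $\lambda>0$ and substitute $w=p(s+\mu)$ in the definition of $u$. By \eqref{pq},
\begin{equation*}
\mu z_2+w+\frac{\kappa z_1^2}{4w}
=ps+q\,\frac{\mu s+\lambda^2}{s+\mu}
=\rho s-\frac{q(s^2-\lambda^2)}{s+\mu},
\end{equation*}
and therefore
\begin{equation*}
u(z)=\frac{p^a}{\Gamma(a)}\int_\lambda^\infty e^{-\rho s}(s+\mu)^{a-1}
\exp\Big(\frac{q(s^2-\lambda^2)}{s+\mu}\Big)\,ds.
\end{equation*}
Expand the last exponential in its power series and use
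\begin{equation*}
(s+\mu)^{a-1-k}=\int_0^\infty e^{-\mu r}\,\frac{e^{-sr}r^{k-a}}{\Gamma(k+1-a)}\,dr.
\end{equation*}
All terms are nonnegative, so $u(z)=\int_0^\infty e^{-\mu r}h_\lambda(r)\,dr$, where
\begin{equation}
\label{series}
h_\lambda(r)=\frac{(p/r)^a}{\Gamma(a)}\int_\lambda^\infty e^{-(\rho+r)s}
\sum_{k=0}^\infty\frac{\big(qr(s^2-\lambda^2)\big)^k}{k!\,\Gamma(k+1-a)}\,ds.
\end{equation}
This holds for all $\mu\in(0,\lambda)$. By Lemma \ref{key} and the uniqueness of Laplace transforms, $h_\lambda$ is the density of the measure $E^z[e^{-\lambda^2\tau/2};B(\tau)\in\cdot\,]$ on $[0,\infty)$. Monotone convergence extends this to $\lambda=0$. In particular $B(\tau)>0$ almost surely.

If $z_1>0$, then \eqref{I} turns \eqref{series} into \eqref{general}. If $z_1=0$, then $q=0$ and $p=\rho=-z_2$. Only the term $k=0$ remains, and $\Gamma(a)\Gamma(1-a)=\pi/\sin(\pi a)$ gives \eqref{axis}.
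\end{proof}

\noindent\textbf{Remark 1.} In \cite{BMR} the target is the open half-line $\{0\}\times(0,\infty)$. Since $B(\tau)>0$, its hitting time equals $\tau$ almost surely.

\medskip

\noindent\textbf{Remark 2.} The form of $u$ can be explained as follows. The complete integral $\int_0^\infty g\,dw$ solves $\Delta_au=\lambda^2u$ for $z_1>0$, with data $e^{-\mu z_2}$ on the whole axis. We cut it off where the exponent in $g$ equals $-\lambda|z|$, the exponent of a wave emitted from the tip of the half-line. This happens at $w=(\lambda+\mu)p$ and at $w=(\lambda-\mu)q$, and the first root is the one that vanishes on the half-line. For $\alpha=1$ one obtains
\begin{equation*}
u(z)=\frac12\sum_{\pm}e^{-\mu z_2\pm\sqrt\kappa\,z_1}
\operatorname{erfc}\Big(\sqrt{(\lambda+\mu)p}\pm\sqrt{(\lambda-\mu)q}\Big),
\end{equation*}
which corresponds to the pair of Fresnel integrals in \cite{S}.

\section{Hitting distribution of a half-space in $\R^{n+1}$}

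Write $B^n=(B_2,\ldots,B_{n+1})$ and $D_n=D_1\times\R^{n-1}$. The exit time of ${\bf Y}$ from $D_n$ is the time $\tau$ of Section 4 for the pair $(R,B_2)$. For $y\in D_n$ let $\rho,p,q$ be the coordinates of $(y_1,y_2)$. For $\tilde\sigma=(\sigma_2,\ldots,\sigma_{n+1})\in\R^n$ let $|y-\tilde\sigma|$ be the distance from $y$ to $(0,\tilde\sigma)$, and put
\begin{equation*}
b=\Big((\rho+\sigma_2)^2+\sum_{i=3}^{n+1}(y_i-\sigma_i)^2\Big)^{1/2}.
\end{equation*}
If $y_1=0$, then $q=0$, $p=\rho=-y_2$ and $b=|y-\tilde\sigma|$.

The series \eqref{series} can also be inverted in $\lambda$ term by term. This gives the joint density for every starting point. The case $y_1=0$ is Theorem 5.1 of \cite{BMR}.

\begin{thm}
\label{joint}
For $y\in D_n$, $t>0$ and $\sigma_2>0$,
\begin{equation}
\label{density}
P^y\big(\tau\in dt,\,B^n(\tau)\in d\tilde\sigma\big)
=\frac{(p/\sigma_2)^{a}\,e^{-b^2/(2t)}}{\Gamma(a)(2\pi)^{n/2}\,t^{1+n/2}}
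\sum_{k=0}^\infty\frac{(2q\sigma_2/t)^k}{\Gamma(k+1-a)}.
\end{equation}
For $y_1=0$ the right-hand side equals
\begin{equation*}
\frac{\sin(\pi\alpha/2)}{2^{n/2}\pi^{1+n/2}}\Big(\frac{-y_2}{\sigma_2}\Big)^{\alpha/2}
\frac{1}{t^{1+n/2}}\exp\Big(-\frac{|y-\tilde\sigma|^2}{2t}\Big).
\end{equation*}
\end{thm}

\begin{proof}
First let $n=1$ and $r=\sigma_2$, so that $b=\rho+r$. By \eqref{half} and Tonelli's theorem,
\begin{align*}
\int_\lambda^\infty e^{-bs}\,\frac{(s^2-\lambda^2)^k}{k!}\,ds
&=\int_0^\infty\frac{e^{-b^2/(2t)}}{\sqrt{2\pi t}}
\int_\lambda^\infty se^{-s^2t/2}\,\frac{(s^2-\lambda^2)^k}{k!}\,ds\,dt\\
&=\int_0^\infty e^{-\lambda^2t/2}\Big(\frac2t\Big)^k\frac{e^{-b^2/(2t)}}{\sqrt{2\pi t^3}}\,dt.
\end{align*}
Inserting this in \eqref{series} and using the uniqueness of Laplace transforms, we get \eqref{density}.

For $n\geq2$ the coordinates $B_3,\ldots,B_{n+1}$ are independent of $(\tau,B_2(\tau))$. The density for $n=1$ is then multiplied by $\prod_{i=3}^{n+1}(2\pi t)^{-1/2}e^{-(y_i-\sigma_i)^2/(2t)}$, which gives \eqref{density} again. For $y_1=0$ only the term $k=0$ remains.
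\end{proof}

Let $H_\lambda(y,\tilde\sigma)$ be the density of $E^y[e^{-\lambda^2\tau/2};B^n(\tau)\in d\tilde\sigma]$. Formulas \eqref{H0} and \eqref{H1} below make up Theorem 5.2 of \cite{BMR}.

\begin{thm}
\label{multi}
For $y\in D_n$, $\lambda>0$ and $\sigma_2>0$,
\begin{equation}
\label{H}
H_\lambda(y,\tilde\sigma)=\frac{2\,(p/\sigma_2)^{a}}{\Gamma(a)(2\pi)^{n/2}}
\sum_{k=0}^\infty\frac{(2q\sigma_2)^k}{\Gamma(k+1-a)}
\Big(\frac\lambda b\Big)^{k+n/2}K_{k+n/2}(\lambda b).
\end{equation}
For $y_1=0$ this reduces to
\begin{equation}
\label{H0}
H_\lambda(y,\tilde\sigma)=\frac{2\sin(\pi\alpha/2)\,\lambda^{n/2}}{2^{n/2}\pi^{1+n/2}}
\Big(\frac{-y_2}{\sigma_2}\Big)^{\alpha/2}
\frac{K_{n/2}(\lambda|y-\tilde\sigma|)}{|y-\tilde\sigma|^{n/2}}.
\end{equation}
For $y_1>0$ the density can also be written as
\begin{equation}
\label{H1}
H_\lambda(y,\tilde\sigma)=P_\lambda(y,\tilde\sigma)
+\int_{(-\infty,0)\times\R^{n-1}}P_\lambda(y,\tilde z)\,H_\lambda((0,\tilde z),\tilde\sigma)\,d\tilde z,
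\end{equation}
where
\begin{equation*}
P_\lambda(y,\tilde z)=\frac{2y_1^\alpha\lambda^{(n+\alpha)/2}}{(2\pi)^{n/2}2^{\alpha/2}\Gamma(\alpha/2)}\,
\frac{K_{(n+\alpha)/2}(\lambda|y-\tilde z|)}{|y-\tilde z|^{(n+\alpha)/2}}.
\end{equation*}
\end{thm}

\begin{proof}
Applying \eqref{K} to each term of \eqref{density} gives \eqref{H} and \eqref{H0}.

For the alternative form \eqref{H1} we argue as in \cite{BMR}. The first zero $T$ of $R$ has the classical density $y_1^{2a}t^{-1-a}e^{-y_1^2/(2t)}/(2^a\Gamma(a))$, see \cite{GS}, and is independent of $B^n$. By \eqref{K}, $P_\lambda(y,\tilde z)$ is the density of $E^y[e^{-\lambda^2T/2};B^n(T)\in d\tilde z]$. If $B_2(T)\geq0$, then $\tau=T$, which gives the first term. If $B_2(T)<0$, the strong Markov property at $T$ gives the second.
\end{proof}

Finally we recover the Poisson kernel found in \cite{BMR0}.

\begin{cor}
For $m>0$ the $m$-Poisson kernel of $\{x\in\R^n:\,x_1<0\}$ is
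\begin{equation*}
\frac{2\sin(\pi\alpha/2)\,m^{n/(2\alpha)}}{2^{n/2}\pi^{1+n/2}}
\Big(\frac{-x_1}{\sigma_1}\Big)^{\alpha/2}
\frac{K_{n/2}(m^{1/\alpha}|x-\sigma|)}{|x-\sigma|^{n/2}},\qquad x_1<0<\sigma_1.
\end{equation*}
For $m=0$ it is
\begin{equation*}
\frac{\sin(\pi\alpha/2)\,\Gamma(n/2)}{\pi^{1+n/2}}
\Big(\frac{-x_1}{\sigma_1}\Big)^{\alpha/2}\frac1{|x-\sigma|^{n}}.
\end{equation*}
\end{cor}

\begin{proof}
By Proposition \ref{trace} the kernel is $H_\lambda((0,x),\sigma)$ with $\lambda=m^{1/\alpha}$. For $m>0$ use \eqref{H0}. For $m=0$ integrate the last formula of Theorem \ref{joint} over $t$.
\end{proof}

\begin{rem*}
As observed in \cite{BMR}, for $1<\alpha<2$ the process $(R^2+B_2^2)^{1/2}$ is a Bessel process of index $-(\alpha-1)/2$. For $n\geq2$ the theorems above, with $(n,\alpha)$ replaced by $(n-1,\alpha-1)$, therefore also describe the hitting of a half-space of codimension two.
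\end{rem*}

\section{Appendix}

\subsection{Proof of Proposition \ref{trace}}

We use the following classical facts about $R$ started at $0$ (see \cite{MO} and \cite[Ch.~IV]{B}). The point $0$ is regular for itself. The right-continuous inverse $S$ of the local time at $0$ is an $a$-stable subordinator, which we normalize by $Ee^{-\gamma S(l)}=e^{-l(2\gamma)^a}$. Almost surely, the range of $S$ consists of the zeros of $R$ that are not isolated from the right.

Put $X(l)=B^n(S(l))$ and $\lambda=m^{1/\alpha}$. Then $(S,X)$ is a L\'evy process, and
\begin{equation*}
E\exp\Big(i\langle\xi,X(l)-x\rangle-\frac{\lambda^2}{2}S(l)\Big)=e^{-l(|\xi|^2+\lambda^2)^a}.
\end{equation*}
Hence $\exp(ml-\lambda^2S(l)/2)$ is a martingale of mean one. Under the law $P_m$ on the path space of $(S,X)$ with this density process, $X$ is the relativistic process with parameter $m$. Let $\eta$ be its entrance time to $F$. By optional stopping,
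\begin{equation*}
E_m\big[\eta<\infty;\,e^{-m\eta};\,X(\eta)\in A\big]
=E\big[\eta<\infty;\,e^{-\frac{\lambda^2}{2}S(\eta)};\,B^n(S(\eta))\in A\big].
\end{equation*}

It remains to show that $S(\eta)=\tau_F$ almost surely, with $S(\infty)=\infty$. If $\eta<\infty$, then $X(\eta)\in F$ because $F$ is closed, and so $\tau_F\leq S(\eta)$. Conversely, suppose that $\tau_F<\infty$. By the strong Markov property, $\tau_F$ is a zero of $R$ that is not isolated from the right. Thus $\tau_F=S(l)$ for some $l$. Then $X(l)\in F$, so $\eta\leq l$ and $S(\eta)\leq\tau_F$. \qed

\end{document}
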